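\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Bern}{\mathrm{Bern}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sharpP}{\#\mathsf{P}}
\newcommand{\ProdDtv}{\textnormal{\textsc{DtvProduct}}}
\newcommand{\tY}{\widetilde{Y}}

\title{\bf On Computing Total Variation Distance: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhattacharyya, Gayen, Meel, Myrisiotis, Pavan, and Vinodchandran proved that
computing the total variation (TV) distance of two product distributions over
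$\bool^n$ is $\sharpP$-complete, even if one of them has at most three distinct
marginals. They also gave an FPTAS when one of them has $O(1)$ distinct
marginals. We give short proofs of stronger forms of both results.
\begin{enumerate}
\item
Exact computation is $\sharpP$-complete already when one distribution is
\emph{uniform}. The proof is an identity that writes the number of perfect
matchings of a graph as a linear combination of three distances to the uniform
distribution.
\item
The obvious dynamic program becomes an FPTAS for all pairs of product
distributions once its states are stored in floating point. This reproves a
theorem of Feng, Liu, and Liu with a one-line error recurrence.
\end{enumerate}
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The \emph{total variation (TV) distance} measures how well a single sample can
tell two distributions apart. For $P$ and $Q$ on a finite set, it has the
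equivalent forms
\begin{equation}
\label{eq:tv}
\dtv(P,Q)
=\frac12\sum_x|P(x)-Q(x)|
=\sum_x\max\bigl(0,Q(x)-P(x)\bigr)
=1-\sum_x\min\bigl(P(x),Q(x)\bigr).
\end{equation}
For product distributions over $\bool^n$, these sums have $2^n$ terms but depend
on only $2n$ parameters. The main theorem of Bhattacharyya et al.~\cite{BGM23}
says that evaluating them is $\sharpP$-complete, even when $Q$ has at most three
distinct one-dimensional marginals.

Their reduction passes through an intermediate counting problem and then splits
into two cases. Each case builds four distributions and relies on a perturbation
whose size is fixed by a precision estimate. The construction also takes $Q$ away
from the uniform distribution, which is the first case treated by their
approximation algorithm. This suggests a question:
\begin{quote}
Is there a direct reason why the TV distance of product distributions is hard to
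compute, and does it already apply to the distance from uniform?
\end{quote}

\subsection{Our Contributions}

\begin{enumerate}
\item
{\bf We give a short proof of $\sharpP$-completeness in which $Q$ is the uniform
distribution (Theorem~\ref{thm:hardness}).}
This implies the theorem of \cite{BGM23}, with one distinct marginal in place of
three. From a graph $G$ we compute integers $N,T$ and a family $P_t$ of product
distributions such that, with $d_t:=\dtv(P_t,\U)$,
\begin{equation}
\label{eq:main}
\#\{\text{perfect matchings of }G\}
=2^N\bigl((T-1)\,d_{T-1}-2T\,d_T+(T+1)\,d_{T+1}\bigr).
\end{equation}
One construction serves all instances, and there is no perturbation or precision
estimate. The only hardness result we use is Valiant's theorem on the permanent.
\item
{\bf We give a short proof that the problem has an FPTAS
(Theorem~\ref{thm:fptas}).}
This statement is due to Feng, Liu, and Liu~\cite{FLL24}, and it contains all the
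approximation schemes of \cite{BGM23}. Our algorithm is a variant of that of
\cite{FLL24}; the gain is in the analysis.
\end{enumerate}
We do not revisit the separate $\mathsf{NP}$-hardness result of \cite{BGM23} for
Bayes nets.

\subsection{Organization}

Section~\ref{sec:preliminaries} fixes conventions, and
Section~\ref{sec:relatedwork} explains what we take from earlier work. The
hardness proof is in Section~\ref{sec:hardness} and the approximation scheme is in
Section~\ref{sec:approximation}; neither depends on the other.
Section~\ref{sec:conclusion} lists two questions.

\section{Preliminaries}
\label{sec:preliminaries}

Logarithms are in base $2$, and $\U$ is the uniform distribution on the cube under
discussion. The distribution $\Bern(p)$ gives mass $p$ to $1$ and mass $1-p$ to
$0$. A \emph{product distribution} $P=\bigotimes_{i=1}^n\Bern(p_i)$ is presented by
its parameters $p_i$, each a ratio of integers written in binary. We write $P_i$
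for its $i$-th marginal. As in \cite{BGM23}, \ProdDtv\ is the problem of computing
$\dtv(P,Q)$ from two such presentations.

Since a distance need not be an integer, we read ``$\sharpP$-complete'' in the
same way as \cite{BGM23}. Membership means that the function lies in $\sharpP$
after multiplication by a polynomial-time computable positive integer. Hardness is
under polynomial-time Turing reductions.

An \emph{FPTAS} for a non-negative quantity $\Delta$ is a deterministic algorithm
that, given $\eps\in(0,1]$, returns a number in
$[\Delta/(1+\eps),(1+\eps)\Delta]$ in time polynomial in $1/\eps$ and the input
length.

We use the following classical result.

\begin{theorem}[\cite{Val79}]
\label{thm:valiant}
Counting the perfect matchings of a given bipartite graph is $\sharpP$-hard under
polynomial-time Turing reductions.
\end{theorem}

\section{Related Work}
\label{sec:relatedwork}

The closest work is \cite{BGM23}, whose hardness proof also appears in the journal
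note \cite{BGM25}. We keep three of its ideas: a coin of bias $a/(1+a)$ encodes a
factor $a$; extra coordinates can move the threshold at which $P$ and $Q$ cross;
and the points lying exactly at that threshold can be counted from the distance.
What is new is the way the threshold is moved. In \cite{BGM23} a correction factor
is placed in $Q$ or in $P$ according to its size, which causes the two cases. We
pad the cube so that the factor always fits into $P$, and $Q$ stays uniform. We
have not found the uniform case stated earlier, although \cite{BGM24} proves it
when $P$ may be a Bayes net.

Two further ingredients are known. Encoding sets by products of primes is the
classical route to the hardness of \textsc{Subset Product}, credited to Yao in
\cite{GJ79}. Recovering a count from a piecewise linear sum by comparing nearby
thresholds is also a familiar device. Murtagh and Vadhan~\cite{MV16} apply it to
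sums of subset products in their study of composition in differential privacy.

On the algorithmic side, \cite{BGM23} reduces its special cases to approximate
counting of knapsack solutions. For general product distributions, Feng, Guo,
Jerrum, and Wang~\cite{FGJW23} gave a randomized scheme, and Feng, Liu, and
Liu~\cite{FLL24} gave a deterministic one. Fu~\cite{Fu26} obtained another
deterministic scheme, which also handles mixtures, by compressing zonotopes.

Section~\ref{sec:approximation} follows the plan of \cite{FLL24}: process the
likelihood ratio one coordinate at a time, on a grid that is finest near $1$, and
charge each step's error to the distance itself. That paper merges nearby values
and tracks the error in a new metric on likelihood-ratio distributions. We round
the random variable instead. The exact and rounded processes then share a
probability space, and the error is just their expected absolute difference. We
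claim no improvement in running time.

\section{The Hardness of Computing TV Distance}
\label{sec:hardness}

\begin{theorem}
\label{thm:hardness}
The problem \ProdDtv\ is $\sharpP$-complete, and it remains so when $Q$ is required
to be the uniform distribution.
\end{theorem}

\paragraph{Proof overview:}

We give each edge set $x$ of a graph an integer weight $w(x)$ that equals a target
$T$ exactly when $x$ is a perfect matching. The function $t\mapsto\min(w(x),t)$
bends only at $t=w(x)$, so a second difference of $F(t)=\sum_x\min(w(x),t)$ at $T$
counts the perfect matchings. To read $F(t)$ off a distance to $\U$, we add one
coin and some constant coordinates. One side of the coin sets the threshold to
$t$. On the other side, every point of the support has at least the uniform mass,
so that side contributes a known constant.

\paragraph{Detailed proof:}

For rational numbers $a_1,\dots,a_n\ge1$ and $x\in\bool^n$, put
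\[
w(x):=\prod_{i=1}^n a_i^{x_i},\qquad
F(t):=\sum_{x\in\bool^n}\min\bigl(w(x),t\bigr),\qquad
Z:=\prod_{i=1}^n(1+a_i),\qquad
N:=\lceil\log Z\rceil+1.
\]
Since $Z\ge2^n$, we have $N\ge n+1$. For rational $t\ge1$, let $r:=Z/(2^Nt)$, which
is at most $1/2$, and define a product distribution over $\bool^N$ by
\[
P_t:=\bigotimes_{i=1}^n\Bern\Bigl(\frac{a_i}{1+a_i}\Bigr)
\otimes\Bern(r)\otimes\Bern(1)^{\otimes(N-n-1)}.
\]

\begin{lemma}
\label{lem:identity}
For every rational $t\ge1$, we have
$\;2^N\bigl(1-\dtv(P_t,\U)\bigr)=2^n+F(t)/t$.
\end{lemma}

\begin{proof}
By \eqref{eq:tv}, the left side is $\sum_y\min(2^NP_t(y),1)$. The support of $P_t$
consists of the points $(x,b,\mathbf1)$ with $x\in\bool^n$ and $b\in\bool$, and
\[
2^NP_t(x,0,\mathbf1)=\frac{2^N}{Z}\,(1-r)\,w(x)\ge2\cdot\frac12\cdot1=1,
\qquad
2^NP_t(x,1,\mathbf1)=\frac{2^N}{Z}\,r\,w(x)=\frac{w(x)}{t}.
\]
So the points with $b=0$ contribute $2^n$, and those with $b=1$ contribute
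$F(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
\emph{Membership in $\sharpP$.}
Let $C$ be the product of the denominators of all parameters of $P$ and $Q$. Then
$C\,(Q(x)-P(x))$ is an integer computable in polynomial time. By \eqref{eq:tv},
$C\cdot\dtv(P,Q)$ counts the pairs $(x,z)$ with $z$ an integer and
$1\le z\le C\,(Q(x)-P(x))$.

\medskip\noindent
\emph{$\sharpP$-hardness.}
Let $G$ be a graph with edges $e_1,\dots,e_n$, where $n\ge1$. Label its $m$ vertices
$v$ with the first $m$ primes $\pi_v$; these are $O(m\log m)$, so a sieve finds them
in polynomial time. Set $a_i:=\pi_u\pi_v$ for $e_i=\{u,v\}$, and set
$T:=\prod_v\pi_v\ge6$. The exponent of $\pi_v$ in $w(x)$ is the degree of $v$ in
$\{e_i:x_i=1\}$. Hence $w(x)=T$ if and only if this edge set is a perfect matching.

For an integer $w$, the number $2\min(w,T)-\min(w,T-1)-\min(w,T+1)$ is $1$ if $w=T$
and $0$ otherwise. Summing over $x$, the number of perfect matchings of $G$ is
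\[
2F(T)-F(T-1)-F(T+1).
\]
By Lemma~\ref{lem:identity}, $F(t)=(2^N-2^n)\,t-2^Nt\,\dtv(P_t,\U)$. The linear
term cancels, and we obtain \eqref{eq:main}. Finally, $Z$ and $T$ have polynomially
many bits, so $N$ is polynomially bounded and $P_{T-1},P_T,P_{T+1}$ can be written
down in polynomial time. Theorem~\ref{thm:valiant} finishes the proof.
\end{proof}

The next two remarks are not needed for Theorem~\ref{thm:hardness}. They show that
it survives stricter conventions about reductions and about inputs.

\begin{remark}[One query suffices]
A nearly fair coin, as used in \cite{BGM23}, can take the second difference for us.
Let $K$ be the number of perfect matchings and let $M:=2^nT\ge T+1$. Append the
weight $a_{n+1}:=(M+1)/(M-1)$, and let $F'$ be the function $F$ of the longer list.
By Lemma~\ref{lem:identity}, one distance to $\U$ determines
\[
(M-1)\,F'\Bigl(\frac{MT}{M-1}\Bigr)
=\sum_{x\in\bool^n}\ \sum_{s=\pm1}\min\bigl((M+s)\,w(x),MT\bigr).
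\]
The inner sum is $2Mw(x)$ if $w(x)\le T-1$, it is $2MT$ if $w(x)\ge T+1$, and it is
$2MT-T$ if $w(x)=T$. The total is thus congruent to $-TK$ modulo $2M$. Since
$0\le TK\le M$, it determines $K$.
\end{remark}

\begin{remark}[Binary fractions and full support]
Moving each parameter of $P_t$ by at most $\eta$ changes $\dtv(P_t,\U)$ by at most
$N\eta$, by the triangle inequality applied one coordinate at a time. The right
side of \eqref{eq:main} then changes by at most $4T2^NN\eta$. If
$\eta<1/(8T2^NN)$, rounding to the nearest integer still gives the count. So the
problem stays hard when $Q=\U$ and all parameters of $P$ are binary fractions
strictly between $0$ and $1$.
\end{remark}

\section{A Deterministic Approximation Scheme}
\label{sec:approximation}

\begin{theorem}[first proved in \cite{FLL24}]
\label{thm:fptas}
The problem \ProdDtv\ has an FPTAS, with no restriction on the marginals of $P$ or
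$Q$.
\end{theorem}

\paragraph{Proof overview:}

We reveal a sample from $Q$ one coordinate at a time and track $Y_i$, which is one
minus the likelihood ratio so far. Keeping only the leading bits of $Y_i$ leaves
polynomially many possible values. The rounding error is proportional to $|Y_i|$,
whose mean is at most twice the distance we want. The final error is therefore
relative, however small that distance is.

\paragraph{Detailed proof:}

Write $\Delta:=\dtv(P,Q)$. Draw $X\sim Q$ and put
\[
L_i:=\frac{P_i(X_i)}{Q_i(X_i)},\qquad Y_i:=1-L_1\cdots L_i,
\]
so that $Y_0=0$ and $Y_i=1-L_i(1-Y_{i-1})$. The $L_i$ are independent and
non-negative, and $\E L_i=\sum_{b:Q_i(b)>0}P_i(b)\le1$. Moreover,
\begin{equation}
\label{eq:facts}
\E\max(0,Y_n)=\Delta
\qquad\text{and}\qquad
\E|Y_i|\le2\Delta\quad\text{for all }i.
\end{equation}
The equality is \eqref{eq:tv}. For the inequality, $\E|Y_i|$ is at most
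$\sum_{z\in\bool^i}\bigl|\sum_{x\text{ extending }z}(Q(x)-P(x))\bigr|$, which is at
most $2\Delta$ by the triangle inequality.

Let $D$ be the product of the denominators of the at most $2n$ values that the $L_i$
can take, and let $B$ be the maximum of these values and $1$. Put
$k:=\lceil\log(16n/\eps)\rceil$ and $\delta:=2^{1-k}\le\eps/(8n)$. Starting from
$\tY_0:=0$, define $\tY_i$ as follows. The number
\[
V_i:=1-L_i(1-\tY_{i-1})
\]
is, by induction, of the form $c/D^i$ for an integer $c$. Keep the sign and the $k$
leading binary digits of $c$, set its remaining digits to zero, and let $\tY_i$ be
the result divided by $D^i$. Then $\tY_i$ lies between $0$ and $V_i$, and
$|\tY_i-V_i|\le\delta|V_i|$. The algorithm outputs $\E\max(0,\tY_n)$.

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
\emph{Accuracy.}
Let $\gamma_i:=\E|\tY_i-Y_i|$. We have $V_i-Y_i=L_i(\tY_{i-1}-Y_{i-1})$, and the two
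factors are independent, so $\E|V_i-Y_i|\le\gamma_{i-1}$. With \eqref{eq:facts},
this gives
\[
\gamma_i\le\gamma_{i-1}+\delta\,\E|V_i|
\le\gamma_{i-1}+\delta\,(\gamma_{i-1}+2\Delta).
\]
Since $\gamma_0=0$, it follows that
$\gamma_n\le2\Delta((1+\delta)^n-1)\le2\Delta(e^{\eps/8}-1)\le\eps\Delta/2$. The
map $y\mapsto\max(0,y)$ is $1$-Lipschitz, so the output is within $\eps\Delta/2$ of
$\Delta$. This suffices, because $1-\eps/2\ge1/(1+\eps)$ for $\eps\le1$.

\medskip\noindent
\emph{Running time.}
As $1-\tY_i$ lies between $1$ and $L_i(1-\tY_{i-1})$, induction gives
$0\le1-\tY_i\le B^i$. Hence the integer $D^i\tY_i$ has at most
$\ell:=\lfloor n\log(BD)\rfloor+1$ binary digits, and $\ell$ is polynomial in the
input length. Only the leading $k$ digits can be non-zero, so $\tY_i$ takes at most
$2^{k+1}\ell=O(n\ell/\eps)$ values.

We tabulate the distribution of $\tY_i$ exactly, for $i=1,\dots,n$ in turn. For each
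value $y$ of $\tY_{i-1}$ and each bit $b$ with $Q_i(b)>0$, we add
$\Pr[\tY_{i-1}=y]\cdot Q_i(b)$ to the entry of the resulting value of $\tY_i$. The
product of the denominators of the parameters of $Q$ is a common denominator for
all entries, so they have polynomially many bits. The output is read from the last
table.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The distance from a product distribution to the uniform one is hard to compute
because a second difference of such distances counts perfect matchings. The
distance between any two product distributions is easy to approximate because
floating-point errors in $Y_i$ can be charged to the distance itself. We end with
two questions.
\begin{enumerate}
\item
Our hard instances have parameters close to $0$ and $1$. Is there an equally short
proof for $Q=\U$ when all parameters of $P$ must lie in $[1/3,2/3]$?
\item
Can a rounding argument of this kind replace the geometric compression that
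\cite{Fu26} uses for mixtures of product distributions?
\end{enumerate}

\begin{thebibliography}{BGM$^+$25}

\bibitem[BGM$^+$23]{BGM23}
A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and
N.~V. Vinodchandran.
On approximating total variation distance.
In \emph{Proc.\ IJCAI}, pages 3479--3487, 2023. arXiv:2206.07209.

\bibitem[BGM$^+$24]{BGM24}
A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and
N.~V. Vinodchandran.
Total variation distance meets probabilistic inference.
In \emph{Proc.\ ICML}, 2024. arXiv:2309.09134.

\bibitem[BGM$^+$25]{BGM25}
A.~Bhattacharyya, S.~Gayen, K.~S. Meel, D.~Myrisiotis, A.~Pavan, and
N.~V. Vinodchandran.
Total variation distance for product distributions is $\sharpP$-complete.
\emph{Information Processing Letters}, 189, 2025. arXiv:2405.08255.

\bibitem[FGJW23]{FGJW23}
W.~Feng, H.~Guo, M.~Jerrum, and J.~Wang.
A simple polynomial-time approximation algorithm for the total variation distance
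between two product distributions.
\emph{TheoretiCS}, 2, 2023. arXiv:2208.00740.

\bibitem[FLL24]{FLL24}
W.~Feng, L.~Liu, and T.~Liu.
On deterministically approximating total variation distance.
In \emph{Proc.\ SODA}, pages 1766--1791, 2024. arXiv:2309.14696.

\bibitem[Fu26]{Fu26}
Y.~Fu.
On deterministically computing total variation distance via zonotope compression.
arXiv:2609.24235, 2026.

\bibitem[GJ79]{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H. Freeman, 1979.

\bibitem[MV16]{MV16}
J.~Murtagh and S.~Vadhan.
The complexity of computing the optimal composition of differential privacy.
In \emph{Proc.\ TCC}, pages 157--175, 2016. arXiv:1507.03113.

\bibitem[Val79]{Val79}
L.~G. Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\end{thebibliography}

\end{document}
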